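\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\T}{\mathbf T^\dagger}
\newcommand{\A}{\mathbf A^\dagger}
\newcommand{\f}{\mathbf f}
\newcommand{\crit}{\boldsymbol\vartheta}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Pic}{Pic}

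\begin{document}

\title[Hida families and weight two]{The anticyclotomic main conjecture for Hida families via specialisations of weight two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim and Longo on the two-variable anticyclotomic main conjecture for Hida families in the definite setting. Each side of the conjecture is generated by a monic polynomial, and we compare these polynomials at the arithmetic primes of weight two. The argument uses no $L$-values of higher weight, no comparison of periods along the family and no anticyclotomic Euler system. It also applies when $p$ is anomalous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p\geq5$ be a prime, $N$ an integer prime to $p$, and $f_0\in S_{k_0}(\Gamma_0(Np))$ an ordinary $p$-stabilised newform of weight $k_0\equiv2\pmod{p-1}$, with residual representation $\bar\rho$. Let $\f\in\R[[q]]$ be the primitive branch of the Hida family through $f_0$. We suppose that the local domain $\R$ is normal, as it is when it is regular. Write $\T$ for the self-dual twist of the big Galois representation of $\f$, and set $\A=\T\otimes_\R\R^\vee$, where $\vee$ denotes Pontryagin duality.

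Let $K$ be an imaginary quadratic field whose discriminant $-D_K$ is prime to $Np$, and let $N^+$ and $N^-$ be the parts of $N$ supported on split and on inert primes. Let $\Gamma_\infty$ be the Galois group of the anticyclotomic $\Z_p$-extension $K_\infty/K$, and put $\Lambda_\R=\R[[\Gamma_\infty]]$. In the setting of the theorem below, Longo and Vigni \cite{LV} use Gross points to define a big theta element $\Theta_\infty(\f)\in\Lambda_\R$ and a $p$-adic $L$-function
\[L_p(\f/K)=\Theta_\infty(\f)\cdot\Theta_\infty(\f)^*,\]
where $*$ is induced by inversion on $\Gamma_\infty$. Their Conjecture 9.12 relates this function to Nekov\'a\v r's extended Selmer group $\tilde H^1_f(K_\infty,\A)=\varinjlim_n\tilde H^1_f(K_n,\A)$, the limit being over the finite layers of $K_\infty$.

\begin{theorem}\label{main}
Suppose that
\begin{itemize}
\item $N^-$ is square-free and has an odd number of prime factors;
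\item $\bar\rho$ is absolutely irreducible and ramifies at every prime dividing $N^-$;
\item $p$ splits in $K$.
\end{itemize}
Then $\tilde H^1_f(K_\infty,\A)^\vee$ is finitely generated over $\R$, hence torsion over $\Lambda_\R$, and
\[\Char_{\Lambda_\R}\bigl(\tilde H^1_f(K_\infty,\A)^\vee\bigr)=\bigl(L_p(\f/K)\bigr).\]
\end{theorem}

Let $\mathcal J_0\in\R$ be the value of $\Theta_\infty(\f)$ at the trivial character.

\begin{corollary}\label{coro}
Under the same hypotheses, $\mathcal J_0\neq0$ if and only if $\tilde H^1_f(K,\T)$ is $\R$-torsion.
\end{corollary}

Theorem \ref{main} and the ``if'' part of Corollary \ref{coro} are due to Kim and Longo \cite{KL1}, who assume in addition that $\R$ is regular and that $p$ is non-anomalous. (Their $p$-distinguishedness hypothesis is automatic, since $\det\bar\rho$ ramifies at $p$.) They combine the divisibility of Skinner--Urban \cite{SU} with two further results. The first is the integral comparison in \cite{KL2} of $L_p(\f/K)$ with the $p$-adic $L$-function of \cite{SU}. In weight $k$ these functions are known through the values at $s=k/2$ and $s=k-1$ respectively, so the comparison passes through the higher weight formulas of \cite{CL} and \cite{CH}, through the Hida--Perrin-Riou $p$-adic $L$-function as treated in \cite{BL}, and through a comparison of periods. The second is the main conjecture for one classical form, taken from \cite{CKL}. It rests on the Euler system of Bertolini--Darmon \cite{BD}, \cite{PW} and on the variation of Iwasawa invariants between branches. For more recent work on single forms by means of that Euler system, see \cite{LPV} and \cite{LN}.

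We use neither of these two results. The proof is built on three observations.
\begin{itemize}
\item The primes of weight two, with varying nebentypus, are already Zariski dense. There $k/2=k-1$, and $\Theta_\infty(\f)$ is a toric period by its very definition, so the two $p$-adic $L$-functions can be compared directly.
\item A Weierstrass polynomial does not see constant factors. It is thus enough to compare the two functions at each such prime up to an \emph{unspecified} constant, and this takes one local integral (Proposition \ref{comparison}).
\item One divisibility between monic polynomials becomes an equality once the degrees are compared. The required bound on the degree concerns a single form, and Fitting ideals transport it from the cyclotomic line to the anticyclotomic one.
\end{itemize}
The deep results that we quote concern individual forms of weight two. They are the divisibility of Skinner--Urban, the cyclotomic main conjecture over $\Q$ (where Kato's Euler system enters), Vatsal's theorem on $\mu$-invariants, and Waldspurger's formula. We state them in \S\ref{sec:L} and \S\ref{sec:comparison}.

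Several of the techniques are borrowed. Propagating a main conjecture by $\mu$- and $\lambda$-invariants is the method of \cite{GV}, \cite{EPW} and \cite{CKL}. Sharpening a divisibility on the cyclotomic line comes from \cite[\S3.6]{SU}, and our use of Fitting ideals follows \cite{SU} and \cite{Sk}. That Kato's theorem has anticyclotomic consequences in this way is remarked in \cite[\S1]{BL}. Specialising big Heegner points in weight two goes back to \cite{How}, and our local integral is a variant with nebentypus of one computed in \cite{CH}.

\section{Selmer groups over local rings and change of coefficients}

\subsection{Iwasawa algebras over normal local rings}\label{sec:algebra}
Let $M$ be a finitely generated module over a noetherian normal domain. If $M$ is torsion, $\Char(M)$ is the ideal of those $x$ with $\operatorname{ord}_{\mathfrak q}(x)\geq\operatorname{length}(M_{\mathfrak q})$ for all primes $\mathfrak q$ of height one; otherwise $\Char(M)=0$. The Fitting ideal $\Fitt(M)$ annihilates $M$, lies in $\Char(M)$, commutes with base change, and can only grow when $M$ is replaced by a quotient.

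Let $\cO$ be the ring of integers of a $p$-adic field and $M$ a finitely generated torsion $\cO[[t]]$-module. If $M$ has no non-zero finite submodule, then $\Fitt(M)=\Char(M)$. If $M$ is finitely generated over $\cO$, then $\Fitt(M)[1/p]$ is generated by the characteristic polynomial of $t$ on $M[1/p]$.

Identify $\Lambda_\R$ with $\R[[t]]$ by sending a topological generator of $\Gamma_\infty$ to $1+t$, and let $\cQ$ be the fraction field of $\R$. By Weierstrass preparation, a series which is non-zero modulo the maximal ideal $\mathfrak m_\R$ is a unit times a distinguished polynomial $h$, and $\Lambda_\R/(h)=\R[t]/(h)$.

\begin{lemma}\label{charpoly}
Let $M$ be a $\Lambda_\R$-module which is finitely generated over $\R$. If the characteristic polynomial of $t$ on $M\otimes_\R\cQ$ is a distinguished polynomial $W\in\R[t]$, then $M$ is torsion and $\Char(M)=(W)$.
\end{lemma}

\begin{proof}
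By Cayley--Hamilton and Weierstrass preparation, some distinguished polynomial $h$ kills both $M$ and $\Lambda_\R/(W)$. A height one prime $\mathfrak q\ni h$ gives a minimal prime of the free $\R$-algebra $\R[t]/(h)$. Hence $\mathfrak q\cap\R=0$, and $\mathfrak q$ corresponds to an irreducible factor of $h$ in $\cQ[t]$. For each of the two modules, the length at $\mathfrak q$ is the multiplicity of that factor in $W$.
\end{proof}

\subsection{Selmer groups and their control}\label{sec:selmer}
Let $S$ be a complete noetherian local ring with finite residue field of characteristic $p$. Let $T$ be a finite free $S$-module with a continuous action of $G_K$, unramified almost everywhere. For a finite place $v$ let $G_v\supset I_v$ be the decomposition and inertia groups. For $v\mid p$ suppose given an $S$-free quotient $T_v$ of the $G_v$-module $T$, and for $v\nmid p$ put $T_v=T$. Set $A=T\otimes_SS^\vee$, $A_v=T_v\otimes_SS^\vee$ and
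\[\Sel(T)=\ker\Bigl(H^1(K,A)\longrightarrow\prod_vH^1(I_v,A_v)\Bigr),\qquad X(T)=\Sel(T)^\vee.\]
This is Greenberg's Selmer group, and $X(T)$ is finitely generated over $S$. Put
\[C_v=(A_v^{I_v})^\vee=\Hom_S(T_v,S)_{I_v}.\]

\begin{proposition}\label{control}
Let $S\to S'$ be a finite homomorphism of such rings. If $H^0(K,A)=0$, there is an exact sequence
\[\bigoplus_v\Tor_1^S(C_v,S')_{G_v}\longrightarrow X(T)\otimes_SS'\longrightarrow X(T\otimes_SS')\longrightarrow0.\]
\end{proposition}

\begin{proof}
The discrete module attached to $T\otimes_SS'$ is $A'=\Hom_S(S',A)$. Since $A$ is an injective $S$-module, so are the modules of continuous cochains with values in $A$. Applying $\Hom_S(S',-)$ to the cochain complex of a closed subgroup $G\subset G_K$ therefore gives an exact sequence of low degree terms
\[0\to\Ext^1_S(S',A^G)\to H^1(G,A')\to\Hom_S(S',H^1(G,A))\to\Ext^2_S(S',A^G),\]
and likewise for $A_v$ and $G=I_v$. Taking $G=G_K$, we identify $\Hom_S(S',\Sel(T))$ with a submodule of $H^1(K,A')$. Taking $G=I_v$, we see that the image in $H^1(I_v,A_v')$ of a class in this submodule lies in $\Ext^1_S(S',A_v^{I_v})$. That image is $G_v$-invariant, so
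\[0\to\Sel(T\otimes_SS')\to\Hom_S(S',\Sel(T))\to\prod_v\Ext^1_S(S',A_v^{I_v})^{G_v}\]
is exact. Now take Pontryagin duals.
\end{proof}

\section{Anticyclotomic Iwasawa theory in weight two}

The hypotheses of Theorem \ref{main} are in force from now on. Fix an isomorphism $\mathbb C\simeq\bar\Q_p$. Let $\Gamma_K$ be the Galois group of the $\Z_p^2$-extension of $K$, with cyclotomic quotient $\Gamma^+$ and anticyclotomic quotient $\Gamma^-=\Gamma_\infty$. The primes above $p$ have open inertia groups in both quotients. A prime of $K$ above $\ell\neq p$ has open decomposition group in $\Gamma^-$ if $\ell$ splits in $K$, and trivial decomposition group otherwise.

\subsection{Arithmetic primes of weight two}
Let $\crit=[\varepsilon_{\rm wild}^{1/2}]:G_\Q\to\R^\times$ be the critical character. We take its tame part to be trivial, as in \cite[\S2.3]{CKL}; this is the choice for which $\T$ reduces to $\bar\rho$, as it does in \cite{KL1}. The module $\T$ is free of rank two. It has a free quotient $F^-\T$ of rank one on which $G_{\Q_p}$ acts by $\crit^{-1}$ times the unramified character sending Frobenius to $U_p$ (see \cite[\S2]{How}).

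Let $\cX$ be the set of arithmetic primes $\kappa:\R\to\bar\Q_p$ of weight two. For $\kappa\in\cX$ the character $\vartheta_\kappa=\kappa\circ\crit$ has $p$-power order and conductor. The specialisation $f_\kappa$ is an ordinary $p$-stabilised newform of weight two, tame conductor $N$ and nebentypus $\vartheta_\kappa^2$ \cite{Hida}. Let $\alpha_\kappa$ be its $U_p$-eigenvalue, and $\cO_\kappa$ the ring of integers of a sufficiently large $p$-adic field $F_\kappa\supset\kappa(\R)$.

Every finite order character of $1+p\Z_p$ arises from some $\kappa$. Thus $\cX$ is infinite, whereas a non-zero element of $\R$ is killed by only finitely many $\kappa$. Fix $\kappa_2\in\cX$ with $\vartheta_{\kappa_2}=1$, and let $g$ be the newform, of level $N$ or $Np$, attached to $f_{\kappa_2}$.

\subsection{Selmer groups of the family and of its specialisations}
Let $S$ be $\R[[G]]$ or $\cO_\kappa[[G]]$, where $G$ is $\Gamma_K$, $\Gamma^\pm$ or the trivial group, and let $\Psi:G_K\to G\subset S^\times$ be the tautological character. We apply \S\ref{sec:selmer} to $T_S=\T\otimes_\R S(\Psi^{-1})$, with the quotients induced by $F^-\T$, and write
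\[X=X(T_{\Lambda_\R}),\qquad X_\kappa=X(T_{\cO_\kappa[[\Gamma_K]]}),\qquad X_\kappa^\pm=X(T_{\cO_\kappa[[\Gamma^\pm]]}).\]
By Shapiro's lemma these are the duals of the usual Greenberg Selmer groups over the corresponding extensions of $K$. Absolute irreducibility gives $\bar\rho^{G_K}=0$, so $H^0(K,A)=0$ in every case.

\begin{proposition}\label{specialise}
Let $\kappa\in\cX$.
\begin{enumerate}
\item $X_\kappa\otimes_{\cO_\kappa[[\Gamma_K]]}\cO_\kappa[[\Gamma^\pm]]\simeq X_\kappa^\pm$, and $X/tX\simeq X(\T)$.
\item The map $X\otimes_\R\cO_\kappa\to X_\kappa^-$ is surjective with finite kernel.
\end{enumerate}
\end{proposition}

\begin{proof}
We compute the local terms of Proposition \ref{control} for the relevant maps $S\to S'$.

Let $v\mid p$. Since $K_v=\Q_p$, the image of $I_v$ in $\Gamma_K$ is topologically generated by one element $\sigma$. So $C_v=S/(s_v)$ with $s_v=\crit(\sigma)\Psi(\sigma)-1$. In each case $s_v$ has non-zero image in the domain $S'$, and therefore $\Tor_1^S(C_v,S')=0$.

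Let $v\mid\ell\neq p$. Then $C_v=D_v\otimes_\R S$, where $D_v=\Hom_\R(\T,\R)_{I_v}$. In (1), the rings $S$ and $S'$ are flat over a common coefficient ring ($\cO_\kappa$ or $\R$) from which $C_v$ is extended, so the Tor group vanishes. This proves (1).

In (2) the local term is $(E_v\otimes_{\cO_\kappa}\cO_\kappa[[\Gamma^-]])_{G_v}$, where $E_v=\Tor_1^\R(D_v,\cO_\kappa)$, and we may assume $\ell\mid N$. For every $\kappa'\in\cX$, Carayol's theorem \cite{Car} gives
\[\operatorname{ord}_\ell(N)=2-\dim(D_v\otimes_\R F_{\kappa'})+\operatorname{Sw}_\ell(\bar\rho),\]
because the Swan conductor depends only on the residual representation. The dimension is thus independent of $\kappa'$, and so equals the rank of $D_v$. Hence $D_v$ is free locally at $\ker\kappa$, and $E_v$ is finite. If $\ell\mid N^+$, then $G_v$ has open image in $\Gamma^-$, so the local term is finite. If $\ell\mid N^-$, then $D_v$ has rank one because $\operatorname{ord}_\ell(N)=1$, and it is cyclic because $\bar\rho$ ramifies at $\ell$. So $D_v$ is free and $E_v=0$.
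\end{proof}

\begin{lemma}\label{extended}
There is a $\Lambda_\R$-linear map $X\to\tilde H^1_f(K_\infty,\A)^\vee$ whose kernel and cokernel are finitely generated torsion $\R$-modules.
\end{lemma}

\begin{proof}
By \cite[Lemma 9.6.3]{Nek} and Shapiro's lemma, the extended Selmer group maps onto the strict Selmer group, with kernel a quotient of $\bigoplus_{v\mid p}H^0(K_v,A_v)$. The strict Selmer group is the kernel of $\Sel(T_{\Lambda_\R})\to\bigoplus_{v\mid p}H^1(G_v/I_v,A_v^{I_v})$. Dually, we have an exact sequence
\begin{equation}\label{nek}
\bigoplus_{v\mid p}C_v^{G_v}\longrightarrow X\longrightarrow\tilde H^1_f(K_\infty,\A)^\vee\longrightarrow\bigoplus_{v\mid p}(C_v)_{G_v}.
\end{equation}
Here $C_v=\Lambda_\R/(s_v)$ is finite over $\R$, since $s_v\not\equiv0\bmod\mathfrak m_\R$. It suffices to find an element of $\ker(G_v\to\Gamma^-)$ acting on $F^-\T$ by a scalar $r\neq1$, for then $r-1$ kills the terms at $v$.

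If there were none, $G_v$ would act on $F^-\T$ through its image in $\Gamma^-$, in which inertia has finite index. As $\vartheta_\kappa$ has finite order, every $\alpha_\kappa$ would then be a root of unity. But $|\alpha_\kappa|=\sqrt p$ whenever $\vartheta_\kappa\neq1$.
\end{proof}

\subsection{$p$-adic $L$-functions}\label{sec:L}
We first recall what the definition of $\Theta_\infty(\f)$ says in weight two, using the explicit Gross points of \cite[\S1]{CL}. Let $B\supset K$ be the definite quaternion algebra of discriminant $N^-$. Let $U_m\subset\hat B^\times$ be the group of units of the adelic Eichler order of level $N^+p^m$ that are congruent to $\smat1*0*$ modulo $p^m$. The Gross point of conductor $p^n$ is represented by an element $\varsigma^{(n)}\in\hat B^\times$ whose components away from $p$ do not depend on $n$. At a prime $\ell$ split in $K$ we can write $\varsigma_\ell^{(n)}=b_\ell h_\ell$, where $b_\ell$ is independent of $n$, the algebra $b_\ell^{-1}K_\ell b_\ell$ is diagonal, and
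\begin{equation}\label{gross}
h_\ell\in U_{m,\ell}\quad(\ell\neq p),\qquad h_p=\smat{\delta p^n}{-1}01,\quad\delta=\sqrt{-D_K}\in\Z_p^\times.
\end{equation}
Indeed, in the notation of \cite[\S1.2]{CL} take $b_\ell=\delta^{-1}\smat{\boldsymbol\theta}{\bar{\boldsymbol\theta}}11$ for $\ell\mid N^+p$. At the other split primes $\varsigma_\ell^{(n)}=1$, and one can take $b_\ell\in\mathrm{GL}_2(\Z_\ell)$.

Let $\mathbf J$ be the inverse limit of the ordinary parts of the free modules on the sets $B^\times\backslash\hat B^\times/U_m$, with scalars extended from the Hecke algebra to $\R$. It is free of rank one (\cite[Theorem 3.1]{CKL}, \cite[Proposition 9.3]{LV}). The element $\Theta_\infty(\f)$ is obtained by summing Galois conjugates of Gross points, with the Galois action twisted by $\crit^{-1}$, dividing by a power of $U_p$, and applying an isomorphism $\eta:\mathbf J\simeq\R$.

Let $\kappa\in\cX$, and choose $m\geq1$ such that $\vartheta_\kappa$ has conductor dividing $p^m$. Then $\kappa\circ\eta$ factors through level $U_m$, where it is a Hecke eigenfunction on $B^\times\backslash\hat B^\times/U_m$ corresponding to $f_\kappa$. Let $\varphi_\kappa$ be its twist by $\vartheta_\kappa^{-1}$, taken through the reduced norm. It has trivial central character, and generates the Jacquet--Langlands transfer $\pi$ of $f_\kappa\otimes\vartheta_\kappa^{-1}$. For a finite order character $\chi$ of $\Gamma_\infty$ and all large $n$, the definition \cite[\S\S1.4--1.5]{CL} now reads
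\begin{equation}\label{theta}
\chi\bigl(\kappa(\Theta_\infty(\f))\bigr)=u\,\alpha_\kappa^{-n}\sum_{a\in\Pic(\Z+p^n\cO_K)}\chi(a)\,\varphi_\kappa(a\varsigma^{(n)}),
\end{equation}
with a unit $u$ independent of $\chi$ and $n$.

Since $\eta$ is surjective, $\varphi_{\kappa_2}$ takes a unit value. So $\kappa_2(\Theta_\infty(\f))$ is, up to a unit, the classical theta element of $g$, formed with a $p$-adically normalised eigenfunction. As $\bar\rho$ is absolutely irreducible, the following result applies to it.

\begin{theorem}[{\cite{Vat}; \cite[Theorem C]{CH}}]\label{vatsal}
The theta element of $g$ has $\mu$-invariant zero.
\end{theorem}

It follows that $\Theta_\infty(\f)$, and hence $L_p(\f/K)$, is non-zero modulo $\mathfrak m_\R$. Thus
\begin{equation}\label{W}
\bigl(L_p(\f/K)\bigr)=(W)\quad\text{for a distinguished polynomial }W\in\R[t].
\end{equation}

Next, let $\cL_\kappa\in\cO_\kappa[[\Gamma_K]]$ be the primitive $p$-adic $L$-function that Skinner and Urban attach to $f_\kappa$ over $K$, and let $\cL_\kappa^\pm$ be its image in $\cO_\kappa[[\Gamma^\pm]]$. They work without the self-dual twist. Since $\vartheta_\kappa$ is a character of $\Gamma^+$, that twist amounts to an automorphism of $\cO_\kappa[[\Gamma_K]]$, which we apply both to their function and to their Selmer group. Write $g^K$ for the quadratic twist of $g$ by $K$, and $L_p(h)$ for the cyclotomic $p$-adic $L$-function of a newform $h$ with respect to canonical periods.

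\begin{theorem}[Skinner--Urban, Vatsal]\label{SU}
Let $\kappa\in\cX$.
\begin{enumerate}
\item $\Char(X_\kappa)\subset(\cL_\kappa)$.
\item There is a constant $c\neq0$ such that, for all characters $\chi$ of $\Gamma_\infty$ of large conductor $p^s$,
\[\chi(\cL_\kappa^-)=c\,\alpha_\kappa^{-2s}\,\mathfrak g_\chi\,L(f_\kappa/K,\vartheta_\kappa^{-1}\chi,1).\]
Here $\mathfrak g_\chi$ is the Gauss sum of the Hecke character $(\vartheta_\kappa^{-1}\chi)^{\pm1}$ of $K$; the sign depends on conventions and will not matter.
\item $(\cL_{\kappa_2}^+)=\bigl(L_p(g)L_p(g^K)\bigr)$.
\item $\cL_{\kappa_2}^-$ has $\mu$-invariant zero.
\end{enumerate}
\end{theorem}

For (1) see \cite[Theorem 3.26 and Corollary 3.27]{SU}, and for (2) and (3) see \cite[\S3.4]{SU}. Part (4) is the form of \cite[Theorem 1.1]{Vat} used in \cite[\S12.3.5]{SU}; for $g$ of level $Np$ see also \cite[\S2.5]{Sk}. The $\mu$-invariant in question measures congruences between $g$ and forms that are old at a prime dividing $N^-$ (compare \cite[Theorem 2.3]{PW} and the freeness recalled above). There are no such congruences, because $\bar\rho$ ramifies at these primes.

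\begin{theorem}[Kato, Skinner--Urban, Skinner]\label{cyc}
Let $h\in S_2(\Gamma_0(M))$ be a $p$-ordinary newform whose residual representation is irreducible and ramifies at some prime $\ell\neq p$ exactly dividing $M$. Then the dual of the Greenberg Selmer group of $h$ over the cyclotomic $\Z_p$-extension of $\Q$ is torsion, has no non-zero finite submodule, and has characteristic ideal $(L_p(h))$.
\end{theorem}

This is \cite[Theorem A and Proposition 2.3.3]{Sk}, which builds on \cite{Kato} and \cite{SU}. It applies to $g$ and $g^K$, with any $\ell\mid N^-$.

\subsection{Comparison up to a constant}\label{sec:comparison}
Fix an additive character $e$ of $\Q_p$ with kernel $\Z_p$. For a character $\lambda$ of $\Z_p^\times$ of conductor $p^s$, put $G(\lambda)=\sum_{x\in(\Z/p^s\Z)^\times}\lambda(x)e(-x/p^s)$. The next lemma is the classical stability of Gauss sums.

\begin{lemma}\label{gauss}
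Let $\nu$ have conductor dividing $p^m$, and let $\lambda$ be even of conductor $p^s$, where $s\geq2m\geq2$. Then $p^{-s}G(\nu\lambda)G(\nu\lambda^{-1})$ is a value of $\nu$.
\end{lemma}

\begin{proof}
Put $r=\lceil s/2\rceil$. The map $z\mapsto\lambda(1+p^rz)$ is additive, so it equals $e(x_0z/p^{s-r})$ for some unit $x_0$. Summing over cosets of $1+p^r\Z_p$ shows that only the terms with $x\equiv x_0\bmod p^{s-r}$ contribute to $G(\lambda)$ and to $G(\nu\lambda)$. As $s-r\geq m$, we get $G(\nu\lambda)=\nu(x_0)G(\lambda)$. Apply this to $\lambda^{-1}$ as well, and use $G(\lambda)G(\lambda^{-1})=p^s$.
\end{proof}

\begin{proposition}\label{comparison}
For every $\kappa\in\cX$ there is $c_\kappa\in F_\kappa^\times$ with $\kappa(L_p(\f/K))=c_\kappa\cL_\kappa^-$.
\end{proposition}

\begin{proof}
Drop $\kappa$ from $\alpha_\kappa$, $\vartheta_\kappa$ and $\varphi_\kappa$. Let $\chi$ be a character of $\Gamma_\infty$ of large conductor $p^s$, and take $n\geq s$ large. We call a quantity \emph{constant} if it depends on neither $\chi$ nor $n$. The vector $\varphi$ is new away from $p$, so $\varphi'=\pi(\varsigma^{(n)})\varphi$ is a pure tensor. Let $\mathcal P(\chi)$ be the integral of $\chi\varphi'$ over $K^\times\hat\Q^\times\backslash\hat K^\times$. The order of $\Pic(\Z+p^n\cO_K)$ is a constant times $p^n$, so \eqref{theta} gives
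\[\chi\bigl(\kappa(L_p(\f/K))\bigr)=\text{const}\cdot(p/\alpha)^{2n}\,\mathcal P(\chi)\mathcal P(\chi^{-1}).\]
Waldspurger's formula (\cite[Proposition 7]{Wal}, \cite[Theorem 1.4]{YZZ}) states that
\[\mathcal P(\chi)\mathcal P(\chi^{-1})=\text{const}\cdot L(f_\kappa/K,\vartheta^{-1}\chi,1)\prod_\ell\frac{c_\ell\,\beta_\ell}{L_\ell},\qquad
\beta_\ell=\int_{K_\ell^\times/\Q_\ell^\times}\langle\pi_\ell(a)\varphi_\ell',\varphi_\ell'\rangle\,\chi(a)\,da.\]
Here $\langle\,,\rangle$ is an invariant bilinear form, $L_\ell$ is the Euler factor at $\ell$ of the displayed $L$-value, and the $c_\ell$ are constants making almost every factor equal to $1$.

If $\ell$ does not split, then $\chi$ is trivial on $K_\ell^\times$, and $\beta_\ell/L_\ell$ is constant. If $\ell$ splits, identify $K_\ell^\times/\Q_\ell^\times$ with the matrices $\smat y001$ by means of $b_\ell$, and let $\chi_\ell$ be the resulting character of $\Q_\ell^\times$. It is even, since it has odd order. Let $\xi_\ell$ be the Kirillov function of $\pi_\ell(h_\ell)\varphi_\ell$. In the Kirillov model the invariant form is $\int\xi(y)\xi'(-y)\,d^\times y$, so
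\[\beta_\ell=\text{const}\cdot Z(\chi_\ell)Z(\chi_\ell^{-1}),\qquad Z(\lambda)=\int_{\Q_\ell^\times}\xi_\ell(y)\lambda(y)\,d^\times y.\]
For $\ell\neq p$, the function $\xi_\ell$ is the new vector by \eqref{gross}, and $\chi_\ell$ is unramified. Then $Z(\chi_\ell^{\pm1})=\xi_\ell(1)L(\frac12,\pi_\ell\otimes\chi_\ell^{\pm1})$, and again $\beta_\ell/L_\ell$ is constant.

At $p$ we have $L_p=1$, because $s$ is large. The vector $\varphi_p$ is fixed by $\smat1{\Z_p}01$, transforms under $\smat{\Z_p^\times}001$ by a character $\nu=\vartheta^{\pm1}$, and has $U_p$-eigenvalue $\alpha$. Up to a scalar, its Kirillov function $\xi$ is therefore supported on $\Z_p$ and satisfies $\xi(p^jx)=(\alpha/p)^j\nu(x)$ for $j\geq0$ and $x\in\Z_p^\times$. By \eqref{gross}, $\xi_p(y)=e(-y)\xi(\delta p^ny)$. Since $\nu\chi_p^{\pm1}$ has conductor $p^s$, only $y\in p^{-s}\Z_p^\times$ contributes to $Z(\chi_p^{\pm1})$, and
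\[Z(\chi_p^{\pm1})=\text{const}\cdot(\alpha/p)^{n}\,\alpha^{-s}\,\chi_p(p)^{\mp s}\,G(\nu\chi_p^{\pm1}).\]
Altogether,
\[\chi\bigl(\kappa(L_p(\f/K))\bigr)=\text{const}\cdot\alpha^{-2s}\,G(\nu\chi_p)G(\nu\chi_p^{-1})\,L(f_\kappa/K,\vartheta^{-1}\chi,1).\]

Compare this with Theorem \ref{SU}(2). The components of $\chi$ above $p$ are $\chi_p$ and $\chi_p^{-1}$, and those above $D_K$ are trivial. So, up to a sign and a value of $\vartheta$, the sum $\mathfrak g_\chi$ is also a product of the kind treated in Lemma \ref{gauss}. By that lemma,
\[\chi\bigl(\kappa(L_p(\f/K))\bigr)=c(\chi)\cdot\chi(\cL_\kappa^-),\]
where $c(\chi)$ takes only finitely many values. Some value $c_\kappa$ occurs for infinitely many $\chi$. The series $\kappa(L_p(\f/K))-c_\kappa\cL_\kappa^-$ has bounded coefficients and infinitely many zeros in the open unit disc, so it is zero. Finally $\kappa(L_p(\f/K))\neq0$ by \eqref{W}, which forces $c_\kappa\in F_\kappa^\times$.
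\end{proof}

\section{Proofs of the main results}

\begin{proposition}\label{fibre}
For every $\kappa\in\cX$ we have $\Fitt(X_\kappa^-)\subset\kappa(W)\cdot\cO_\kappa[[t]][1/p]$. Moreover, $\Fitt(X_{\kappa_2}^-)=(\kappa_2(W))$ in $\cO_{\kappa_2}[[t]]$.
\end{proposition}

\begin{proof}
By Theorem \ref{SU}(1) we can write $\Fitt(X_\kappa)=\cL_\kappa J$ for an ideal $J$ of $\cO_\kappa[[\Gamma_K]]$. Let $J^\pm$ be the image of $J$ in $\cO_\kappa[[\Gamma^\pm]]$. Proposition \ref{specialise}(1) gives
\[\Fitt(X_\kappa^\pm)=\cL_\kappa^\pm J^\pm,\]
and the first assertion follows from Proposition \ref{comparison}.

Now let $\kappa=\kappa_2$. As $p$ is odd, $X_\kappa^+$ is the direct sum of the dual cyclotomic Selmer groups of $g$ and $g^K$ over $\Q$. Theorems \ref{cyc} and \ref{SU}(3) show that $\Fitt(X_\kappa^+)=(\cL_\kappa^+)\neq0$. Hence $J^+$ is the unit ideal, and so is $J$, because $\cO_\kappa[[\Gamma_K]]$ is local. Thus $\Fitt(X_\kappa^-)=(\cL_\kappa^-)$. Both $\cL_\kappa^-$ and $\kappa(L_p(\f/K))$ have $\mu$-invariant zero, so $c_\kappa$ is a unit and $(\cL_\kappa^-)=(\kappa(W))$.
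\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{fibre}, $X_{\kappa_2}^-$ is finitely generated of rank $\deg W$ over $\cO_{\kappa_2}$. By Proposition \ref{specialise}(2), so is $X\otimes_\R\cO_{\kappa_2}$. Nakayama's lemma for compact modules shows that $X$ is finitely generated over $\R$. Its rank is at most that of any specialisation. Hence the characteristic polynomial $P\in\cQ[t]$ of $t$ on $X\otimes_\R\cQ$ satisfies
\[\deg P\leq\deg W.\]

Choose $r\neq0$ in $\R$ such that $X[1/r]$ is free over $\R[1/r]$; then $P\in\R[1/r][t]$. Let $\kappa\in\cX$ satisfy $\kappa(r)\neq0$. The polynomial $\kappa(P)$ generates $\Fitt(X\otimes_\R\cO_\kappa)[1/p]$, and this ideal lies in $\Fitt(X_\kappa^-)[1/p]$ by Proposition \ref{specialise}(2). By Proposition \ref{fibre}, $\kappa(P)$ vanishes in
\[\cO_\kappa[[t]][1/p]/(\kappa(W))=F_\kappa[t]/(\kappa(W)).\]
Both polynomials are monic and $\deg P\leq\deg W$, so $\kappa(P)=\kappa(W)$. This holds for infinitely many $\kappa$, and therefore $P=W$.

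By Lemma \ref{extended}, $\tilde H^1_f(K_\infty,\A)^\vee$ is also finitely generated over $\R$, with the same characteristic polynomial $W$. Lemma \ref{charpoly} and \eqref{W} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
Up to a unit, $\mathcal J_0^2$ equals $W(0)=P(0)$. So $\mathcal J_0\neq0$ exactly when $X/tX\simeq X(\T)$ is $\R$-torsion. The sequence \eqref{nek} also holds over $K$, where the modules $C_v=\R/(s_v)$ are torsion. Hence $X(\T)$ has the same rank as $\tilde H^1_f(K,\A)^\vee$. Since $\T$ is self-dual, global duality \cite[\S7.8]{Nek} identifies both $\tilde H^1_f(K,\A)^\vee\otimes_\R\cQ$ and the linear dual of $\tilde H^1_f(K,\T)\otimes_\R\cQ$ with $\tilde H^2_f(K,\T)\otimes_\R\cQ$. So this rank is also that of $\tilde H^1_f(K,\T)$.
\end{proof}

\begin{thebibliography}{EPW}

\bibitem[BD]{BD} M.~Bertolini and H.~Darmon, \emph{Iwasawa's main conjecture for elliptic curves over anticyclotomic $\Z_p$-extensions}, Ann. of Math. \textbf{162} (2005).

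\bibitem[BL]{BL} K.~B\"uy\"ukboduk and A.~Lei, \emph{Anticyclotomic $p$-ordinary Iwasawa theory of elliptic modular forms}, Forum Math. \textbf{30} (2018).

\bibitem[Car]{Car} H.~Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ec. Norm. Sup. \textbf{19} (1986).

\bibitem[CH]{CH} M.~Chida and M.-L.~Hsieh, \emph{Special values of anticyclotomic $L$-functions for modular forms}, J. reine angew. Math. \textbf{741} (2018).

\bibitem[CKL]{CKL} F.~Castella, C.-H.~Kim and M.~Longo, \emph{Variation of anticyclotomic Iwasawa invariants in Hida families}, Algebra Number Theory \textbf{11} (2017); numbering as in arXiv:1504.06310.

\bibitem[CL]{CL} F.~Castella and M.~Longo, \emph{Big Heegner points and special values of $L$-series}, Ann. Math. Qu\'ebec \textbf{40} (2016); numbering as in arXiv:1412.7071.

\bibitem[EPW]{EPW} M.~Emerton, R.~Pollack and T.~Weston, \emph{Variation of Iwasawa invariants in Hida families}, Invent. Math. \textbf{163} (2006).

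\bibitem[GV]{GV} R.~Greenberg and V.~Vatsal, \emph{On the Iwasawa invariants of elliptic curves}, Invent. Math. \textbf{142} (2000).

\bibitem[Hid]{Hida} H.~Hida, \emph{Galois representations into $\mathrm{GL}_2(\Z_p[[X]])$ attached to ordinary cusp forms}, Invent. Math. \textbf{85} (1986).

\bibitem[How]{How} B.~Howard, \emph{Variation of Heegner points in Hida families}, Invent. Math. \textbf{167} (2007).

\bibitem[Kat]{Kato} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004).

\bibitem[KL1]{KL1} C.-H.~Kim and M.~Longo, \emph{Anticyclotomic main conjecture and the non-triviality of Rankin--Selberg $L$-values in Hida families}, arXiv:2205.08081.

\bibitem[KL2]{KL2} C.-H.~Kim and M.~Longo, \emph{An explicit comparison of anticyclotomic $p$-adic $L$-functions for Hida families}, arXiv:2205.08080.

\bibitem[LN]{LN} A.~Lei and P.~Neamti, \emph{Anticyclotomic Iwasawa theory at potentially ordinary primes}, arXiv:2611.03195.

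\bibitem[LPV]{LPV} M.~Longo, M.~R.~Pati and S.~Vigni, \emph{Anticyclotomic Iwasawa main conjectures for modular forms}, arXiv:2603.22483.

\bibitem[LV]{LV} M.~Longo and S.~Vigni, \emph{Quaternion algebras, Heegner points and the arithmetic of Hida families}, Manuscripta Math. \textbf{135} (2011).

\bibitem[Nek]{Nek} J.~Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[PW]{PW} R.~Pollack and T.~Weston, \emph{On anticyclotomic $\mu$-invariants of modular forms}, Compos. Math. \textbf{147} (2011).

\bibitem[Ski]{Sk} C.~Skinner, \emph{Multiplicative reduction and the cyclotomic main conjecture for $\mathrm{GL}_2$}, Pacific J. Math. \textbf{283} (2016); numbering as in arXiv:1407.1093.

\bibitem[SU]{SU} C.~Skinner and E.~Urban, \emph{The Iwasawa main conjectures for $\mathrm{GL}_2$}, Invent. Math. \textbf{195} (2014).

\bibitem[Vat]{Vat} V.~Vatsal, \emph{Special values of anticyclotomic $L$-functions}, Duke Math. J. \textbf{116} (2003).

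\bibitem[Wal]{Wal} J.-L.~Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compos. Math. \textbf{54} (1985).

\bibitem[YZZ]{YZZ} X.~Yuan, S.-W.~Zhang and W.~Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Ann. of Math. Studies \textbf{184}, Princeton University Press, 2013.

\end{thebibliography}
\end{document}
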